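\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\E{\mathbb{E}}
\def\Pr{\mathbb{P}}
\def\s{\sigma}
\def\la{\lambda}
\def\cB{{\mathcal B}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\rk}{rk}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\brac}[1]{\left(#1\right)}

\begin{document}
\title{Hamilton cycles in randomly shuffled digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Take an arbitrary digraph on $n$ vertices and permute the columns of its adjacency matrix at random. Many random digraphs, including those conditioned on their minimum degree, are invariant under this shuffle. We show that no other randomness is needed to deal with Hamiltonicity. First, if the digraph has a random cycle cover of each sign that contains no given $\eta n$ edges with probability more than $e^{-\log^{21}n}$, then its shuffle is Hamiltonian with probability at least $1-\eta-o(1)$. Second, for \emph{every} digraph, the Hamiltonicity of its shuffle can be decided, and a Hamilton cycle found, in quasi-polynomial time w.h.p. The same holds for the exact solution of the asymmetric travelling salesperson problem, for every matrix of polynomially bounded integer costs.
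\end{abstract}

\section{Introduction}
Let $D$ be a digraph with vertex set $[n]$, loops allowed, and let $\s$ be a uniformly random permutation of $[n]$. The \emph{shuffle} $D^\s$ has an edge $(i,\s^{-1}(j))$ for each edge $(i,j)$ of $D$. Once loops are allowed, shuffling preserves the distribution of many random digraphs. Examples are $D_{n,m}$, the digraph $D_{n,m}^{(\delta\geq k)}$ obtained by conditioning $D_{n,m}$ on minimum in- and out-degree at least $k$, and a random digraph whose in-degrees and out-degrees are prescribed as two multisets.

A \emph{cycle cover} of $D$ is a permutation $M$ such that $(i,M(i))$ is an edge for all $i$. Cooper and Frieze \cite{CF23} found the threshold for Hamiltonicity in $D_{n,m}^{(\delta\geq1)}$, and it is the threshold for a cycle cover. They use the shuffle to get a cover with few cycles, and then join these cycles with reserved random edges. They single out sparser models as the next challenge, and there such reserves are hard to find. We show that the shuffle itself can do the joining.

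Say that a family $\cF$ of permutations of $[n]$ is \emph{$(\eta,K)$-spread} if it carries a probability measure $\mu$ with
\[
\mu(F\subseteq M)\leq e^{-K}\qquad\text{for every set $F$ of at least $\eta n$ edges.}
\]

\begin{theorem}\label{th1}
Let $\cF$ be an $(\eta,\log^{21}n)$-spread family of permutations of $[n]$, all of the same sign. Then
\[
\Pr(\s^{-1}M\text{ is an $n$-cycle for some }M\in\cF)\geq\frac{1-\eta}{2}-o(1).
\]
In particular, if the even and the odd cycle covers of $D$ both form such families, then
\begin{equation}\label{H1}
\Pr(D^\s\text{ is Hamiltonian})\geq1-\eta-o(1).
\end{equation}
\end{theorem}
The error terms are uniform in $\eta$. The quantity $1-\eta$ in \eqref{H1} is the probability that $\eta n$ given edges of a cover contain no cycle after the shuffle, and so it cannot be improved. Nor can $\log^{21}n$ be replaced by $o(\log n)$. Indeed, let the bipartite graph of $D$ consist of $\lfloor\frac12\log_2n\rfloor$ cycles of nearly equal length. For fixed $\eta$ the covers of some sign are $(\eta,\Omega(\log n))$-spread, but the expected number of Hamilton cycles in $D^\s$ is at most $n^{-1/2}$.

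A small surplus in Hall's condition, for sets of intermediate size only, is enough to apply the theorem.

\begin{corollary}\label{cor}
Let $0<\eta<1/5$, and suppose that every set $S$ with $\eta n\leq|S|\leq(1-\eta)n$ has at least $|S|+k$ out-neighbours in $D$, counting those inside $S$.
\begin{enumerate}[(a)]
\item If $k\geq n^{1/2}\log n$ then, with probability at least $1-2\eta-o(1)$, $D^\s$ is Hamiltonian if and only if it has a cycle cover with an odd number of cycles.
\item If $k\geq\log^{24}n$ and $D$ has a cycle cover, then $D^\s$ is Hamiltonian with probability at least $\frac12-\eta-o(1)$.
\end{enumerate}
\end{corollary}
For example, by Tanner's bound \cite{T}, part (a) applies with $\eta=n^{-1/10}$ to every $r$-regular digraph whose second singular value is at most $(1-n^{-1/3})r$. The corollary is proved in Appendix A.

Our main result makes no assumption about $D$.

\begin{theorem}\label{th2}
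There is an absolute constant $C$, and there are randomised algorithms, such that the following hold for all $\la\geq\log n$.
\begin{enumerate}[(a)]
\item The first algorithm always either finds a Hamilton cycle in its input or correctly reports that there is none. For every digraph $D$, its running time on $D^\s$ is at most $\exp(\la^C)$ with probability $1-O(1/\la)$.
\item The second algorithm solves the asymmetric travelling salesperson problem (ATSP) exactly, with error probability at most $2^{-n}$ on every input. For every matrix $(c_{i,j})$ with entries in $\set{0,1,\ldots,Q}$, its running time on $(c_{i,\s(j)})$ is at most $Q^C\exp(\la^C)$ with probability $1-O(1/\la)$.
\end{enumerate}
\end{theorem}
Taking $\la=\log n$, we see that one algorithm decides Hamiltonicity in quasi-polynomial time w.h.p.\ in every model that is invariant under shuffling. This includes $D_{n,m}^{(\delta\geq k)}$, with loops allowed, for all $m$ and $k$. Part (b) covers independent costs with any common distribution on $\set{0,\ldots,n^{O(1)}}$. It also covers the problem of routing a vehicle that carries one load at a time, when arbitrary pick-up and delivery points at such distances are paired at random.

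The proof identifies the obstructions as well. W.h.p., if $D^\s$ is not Hamiltonian then this can be shown by splitting into quasi-polynomially many cases, in each of which some edges are required to be used. In each case the required edges close a short cycle, or lie in no cycle cover, or lie only in covers with an even number of cycles.

\subsection{Previous work}
Frieze \cite{F1} determined the limiting probability that $D_{n,m}$ is Hamiltonian, by means of a polynomial time algorithm. Cooper, Frieze and Molloy \cite{CFM} proved that random $r$-regular digraphs are Hamiltonian w.h.p.\ for fixed $r\geq3$, and Cooper and Frieze \cite{CF00} did the same for the 2-in, 2-out model. Following \cite{CF23}, they showed in \cite{CF26} that $D_{n,cn}^{(\delta\geq k+1)}$ has $k$ edge disjoint Hamilton cycles w.h.p.\ when $c$ is large in terms of $k$. All of these arguments depend on the particular model. In the worst case, Hamiltonicity is NP-complete even when the in- and out-degrees are at most two \cite{Pl}.

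Invariance under shuffling already underlies Karp's patching heuristic \cite{K} for the ATSP. Frieze, Karp and Reed \cite{FKR} showed that for uniform costs in $\set{0,\ldots,Q}$ with $Q=o(n)$, the cheapest tour and the cheapest cycle cover w.h.p.\ cost the same. For uniform $[0,1]$ costs, Frieze and Sorkin \cite{FS} found an optimal tour in time $e^{n^{1/2+o(1)}}$ w.h.p. The closest result to Theorem \ref{th2} is that of Bell and Frieze \cite{BF}, who give the bound $e^{\log^{2+o(1)}n}$ for independent costs with a suitable density. Our exponent is much larger and our costs are integers, but our matrix is chosen by an adversary.

We borrow several tools. The word ``spread'' comes from the study of thresholds \cite{FKNP}, where it denotes a far stronger property. Our exposure of $\s$ is the Chinese restaurant process \cite{Pit} run backwards. It ends with a second moment calculation, in the tradition of Robinson and Wormald \cite{RW}, based on a formula of Boccara \cite{Bo}. The guessing game of Section \ref{sec3} is a version of the game of Pudl\'ak and Impagliazzo \cite{PI}. We play it with a weighted form of the halving strategy \cite{Li}, and we turn a strategy into an algorithm by the method of Ehrenfeucht and Haussler \cite{EH}.

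\section{Proof of Theorem \ref{th1}}\label{sec2}
There are three phases. In Phase 0 we fix the edges that are too popular. In Phase 1 we expose $\s$ one value at a time, discarding the members of $\cF$ in which a cycle closes, until only a polylogarithmic number of values remain. In Phase 2 we apply the second moment method to the members that are left.

We work with a set $A$ of $n$ \emph{rows} and a set $B$ of $n$ \emph{columns}. A \emph{matching} is a bijection from $A$ to $B$, viewed as a set of edges, and a \emph{partial matching} is a subset of a matching. Thus $\s$ is a uniformly random matching. The \emph{cycles} of a matching $M$ are those of the permutation $\s^{-1}M$ of $A$. They correspond to the cycles of the multigraph $M\cup\s$, where a common edge counts as a cycle. We call $M$ a \emph{tour} if it has only one cycle. If all members of $\cF$ have the same sign, we call $\s$ \emph{compatible} when they have an odd number of cycles. This has probability $1/2$, and it is necessary for $\cF$ to contain a tour.

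For a partial matching $Z$, the multigraph $M\cup Z$ consists of paths and cycles. Let $M/Z$ be the matching, on the vertices not covered by $Z$, that joins the two ends of each path. We say that $M$ \emph{survives} $Z$ if there are no cycles, and we put
\[
\cF/Z=\set{M/Z:M\in\cF,\ M\text{ survives }Z}.
\]
Note that $(M/Z)/Z'=M/(Z\cup Z')$. We use this operation in two ways.

\begin{enumerate}[(F1)]
\item For a non-empty $R\subseteq A$, let $\s_{-R}$ be the restriction of $\s$ to $A\setminus R$, and write $M^R=M/\s_{-R}$ and $\cF^R=\cF/\s_{-R}$. Then $\s^{-1}M^R$ is the first return map of $\s^{-1}M$ to $R$. Given $\s_{-R}$ the rest of $\s$ is uniform, and so this map is a uniform permutation of $R$. The matching $M$ survives $\s_{-R}$ if and only if each of its cycles meets $R$, and then $M$ and $M^R$ have equally many cycles. So passing from $\cF$ to $\cF^R$ preserves having one sign, compatibility, and containing a tour.
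\item Let $F$ be a partial matching with $n-n'<n$ edges, and expose $\s^{-1}$ on its columns one at a time. At each step exactly one available row closes a cycle with $F$. So $F\cup\s$ has no cycle with probability $\prod_{t=n'+1}^n(1-1/t)=n'/n$. The matching $\s/F$ is the unexposed part of $\s$, with its rows renamed in a way determined by the exposed part. If $F\cup\s$ has no cycle and $M\supseteq F$, then every cycle of $M$ contains a row not covered by $F$, and the first return map to these rows is $(\s/F)^{-1}(M\setminus F)$.
\end{enumerate}

For $x\in R$, let $P_M(x)$ be the set of edges of $M$ on the path of $M\cup\s_{-R}$ that starts at $x$. We call $x$ a \emph{coincidence} of $M$ and $M'$ if $M^R(x)=(M')^R(x)$ although $P_M(x)\neq P_{M'}(x)$. Let $X(M,M')$ be the number of coincidences.

\begin{lemma}\label{basic}
Fix matchings $M,M'$, a set $R$ of $s\geq1$ rows and an integer $k\geq1$.
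\begin{enumerate}[(a)]
\item $\E\,3^{X(M,M')}\leq n^8$.
\item If $k\ell\leq n/2$, then the probability that $|P_M(x)|\leq\ell$ for at least $k$ rows $x\in R$ is at most $\brac{2es^2\ell/(kn)}^k$.
\item Let $\emptyset\neq U\subseteq A$. The probability that the first return map of $\s^{-1}M$ to $R\cup U$ sends at least $k$ rows of $R$ into $R$ is at most $\brac{es^2/(k|U|)}^k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Expose $\s_{-R}$ one row at a time, and let $N,N'$ be the current contractions of $M,M'$. Each of their edges stands for a path. We follow the number of common edges that stand for different paths, which starts at $0$ and ends at $X(M,M')$.

Suppose that $t$ rows remain and we expose $\s(z)=y$. Then $N$ loses its edges at $z$ and $y$, and gains $(N^{-1}(y),N(z))$ unless $N(z)=y$. The same applies to $N'$. An edge that is new in both matchings replaces two common edges, and it is counted only if one of these was. An edge that is new in $N$ and old in $N'$ requires $N'(N^{-1}(y))=N(z)$, which holds for just one $y$. Symmetrically, at most one $y$ gives an edge that is new in $N'$ and old in $N$. So the increases in the count, over the $t$ equally likely values of $y$, total at most two. Hence $\E\,3^{X(M,M')}\leq\prod_{t=2}^n(1+8/t)\leq n^8$.

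(b) Fix $k$ rows of $R$ and follow their paths in turn, each for at most $\ell$ steps, exposing $\s^{-1}$ as we go. At least $n/2$ rows are always available, so each step ends the path with probability at most $2s/n$. This gives $(2s\ell/n)^k$, and there are at most $(es/k)^k$ choices of rows.

(c) The map is a uniform permutation of $R\cup U$. It sends $k$ given rows into $R$ with probability at most $(s/|U|)^k$.
\end{proof}

From now on $\la\geq\log n$ is a sufficiently large integer, and implied constants are absolute. Phases 1 and 2 prove the following.

\begin{proposition}\label{prop}
If $\cF$ has one sign and is $(\la^{-7},\la^{12})$-spread, then
\[
\Pr(\s\text{ is compatible and $\cF$ contains no tour})=O(\la^{-2}).
\]
\end{proposition}

\subsection{Phase 0}
We deduce Theorem \ref{th1} from the proposition. Let $\la=\lceil\log n\rceil$, let $\mu$ be the given measure, and assume, as we may, that $\eta\leq1-1/\la$. Choose a maximal partial matching $F$ with
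\[
\mu(F\subseteq M)\geq\exp(-\la^{20}|F|/n).
\]
Since $\la^{20}<\log^{21}n$ we have $|F|<\eta n$, and so $n'=n-|F|\geq n/\la$. By maximality, any further $\la^{-7}n'$ edges lie in $M$ with probability at most $e^{-\la^{12}}$, given that $F\subseteq M$. So Proposition \ref{prop} applies to the family $\set{M\setminus F:F\subseteq M\in\cF}$ on $n'$ rows. By (F2), $\cF$ contains a tour with probability at least $\frac{n'}{n}\brac{\frac12-O(\la^{-2})}$. This proves the first statement. A given $\s$ is compatible with only one sign, so the probabilities for the two signs add up to give \eqref{H1}.

\subsection{Phase 1}
Let $\mu$ be the measure in Proposition \ref{prop}, and write $\mu^2$ for the law of two independent samples. Put
\[
\theta=\la^{-3},\qquad s_0=\la^8,\qquad a=\tfrac12e^{-\la^4}.
\]
Each matching has measure at most $e^{-\la^{12}}$, so $n\geq\la^{11}>s_0$. We first show that contraction keeps the measure spread.

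\begin{lemma}\label{keep}
Fix a set $R$ of $s\geq s_0$ rows. With probability at least $1-e^{-\la^3}$,
\begin{equation}\label{keepeq}
\mu(E\subseteq M^R)<a\qquad\text{for every set $E$ of at least $\theta s$ edges.}
\end{equation}
\end{lemma}
\begin{proof}
Let $u=3\la^4$ and $\ell=\theta n/(24s)$. Call $M$ \emph{uneven} if $|P_M(x)|\leq\ell$ for at least $\theta s/2$ rows $x\in R$. By Lemma \ref{basic}(a),(b),
\[
\E\,\mu^2(X\geq u)\leq n^83^{-u}\qquad\text{and}\qquad\E\,\mu(M\text{ is uneven})\leq2^{-\theta s/2}\leq2^{-\la^5/2}.
\]
By the Markov inequality, with the required probability these two measures are at most $a^2/4$ and $a/4$ respectively. Assume this.

Suppose that $\cH=\set{M:E\subseteq M^R}$ has measure $b\geq a$, where $|E|\geq\theta s$. The matchings $M'\in\cH$ with $\mu(M\in\cH:X(M,M')\geq u)>b/2$ have measure at most $b/2$. So we can choose an $M'\in\cH$ that is not one of these and is not uneven. At least $\theta s/2$ rows $x$ of $E$ have $|P_{M'}(x)|>\ell$. A matching $M\in\cH$ with $X(M,M')<u$ contains all but fewer than $u$ of these disjoint sets $P_{M'}(x)$, and there are at most $n^u$ choices for the exceptions. Hence some set $F$ satisfies
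\[
|F|\geq\brac{\frac{\theta s}{2}-u}\ell\geq\frac{\theta^2n}{72}\geq\la^{-7}n\qquad\text{and}\qquad\mu(F\subseteq M)\geq\frac{a}{2n^u}>e^{-\la^{12}}.
\]
This contradicts the choice of $\mu$.
\end{proof}

Order the rows at random, independently of $\s$, and let $R_s$ consist of the last $s$ rows. At time $s=n,n-1,\ldots,s_0$ we know $R_s$ and $\s_{-R_s}$. Let $\cF_s$ be the set of members of $\cF$ that survive $\s_{-R_s}$, and let $\mu_s=\mu(\cdot\mid\cF_s)$. To pass to time $s-1$ we choose a uniform row $x\in R_s$ and a uniform value $\s(x)$ among the $s$ available columns. A member $M$ of $\cF_s$ is lost if and only if $(x,\s(x))\in M^{R_s}$.

Call an edge $e$ \emph{frozen} at time $s$ if $\mu_s(e\in M^{R_s})>1-1/(2n)$. We stop early if \eqref{keepeq} fails for $R_s$, or if $\mu(\cF_s)<e^{-\la^4}$, or if the edge $(x,\s(x))$ is frozen. The first of these has total probability at most $ne^{-\la^3}$.

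The set of frozen edges lies in $M^{R_s}$ with $\mu_s$-probability at least $1/2$. So, until we stop, \eqref{keepeq} shows that there are fewer than $\theta s$ of them. The probability that we ever choose one is at most
\[
\sum_{s=s_0+1}^n\frac{\theta s}{s^2}\leq\theta\la=\la^{-2}.
\]
Now fix $x$ and let $a_y=\mu_s((x,y)\in M^{R_s})$, so that $\sum_ya_y=1$. Choosing $\s(x)=y$ increases $-\log\mu(\cF_s)$ by $-\log(1-a_y)$. This is at most $2a_y$ if $a_y\leq1/2$. At most one $y$ has $a_y>1/2$, and if $(x,y)$ is not frozen then it contributes at most $\log 2n$. So the expected total increase from choices that are not frozen is at most $\sum_{s>s_0}(2+\log2n)/s\leq2\la^2$. By the Markov inequality it exceeds $\la^4$ with probability at most $2\la^{-2}$. We conclude that
\begin{equation}\label{alive}
\Pr\brac{\mu(\cF_{s_0})\geq e^{-\la^4}}=1-O(\la^{-2}).
\end{equation}

\subsection{Phase 2}
Write $R=R_{s_0}$ and $s=s_0$. Call a pair $M,M'$ \emph{close} if $M^R$ and $(M')^R$ share more than $\la^6$ edges. Then
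\begin{equation}\label{close}
\E\,\mu^2(M,M'\text{ are close})\leq n^{12\la^{10}}e^{-\la^{12}}+n^83^{-\la^6/2}+2^{-\la^6/2}\leq e^{-\la^5}.
\end{equation}
{\bf Explanation:} at most $n^j$ matchings differ from a given one in at most $j$ rows, so the first term covers the pairs that differ in at most $12\la^{10}$ rows. The second term covers the pairs with at least $\la^6/2$ coincidences. For any other close pair, let $U$ be the set of rows outside $R$ where they differ, so that $|U|\geq11\la^{10}$. At least $\la^6/2$ rows $x\in R$ have $P_M(x)=P_{M'}(x)$, and these paths avoid $U$. Lemma \ref{basic}(c) now gives the third term.

By \eqref{alive}, \eqref{close} and the Markov inequality, with probability $1-O(\la^{-2})$ two independent samples from $\mu_s$ are close with probability at most $e^{-\la^4}$. Fix $R$ and $\s_{-R}$ with this property. The rest of $\s$ is uniform.

Boccara \cite{Bo} (see also Stanley \cite{St}) proved that a permutation of $s$ points with cycle lengths $\ell_1,\ell_2,\ldots$ is a product of two $s$-cycles in exactly
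\[
(s-1)!\int_0^1\prod_i\brac{x^{\ell_i}-(x-1)^{\ell_i}}\,dx
\]
ways. A fixed point contributes a factor $1$, and for $\ell\geq2$ we have
\[
|x^\ell-(x-1)^\ell|\leq\brac{x^2+(1-x)^2}^{\ell/2}\leq e^{-\ell x(1-x)}.
\]
Let $N,N'$ be matchings on $R$ that differ in $w\geq1$ rows. The values of $\s$ that make both of them tours correspond to the ways of writing $N^{-1}N'$ as a product of two $s$-cycles. So this event has probability at most
\[
\frac2s\int_0^{1/2}e^{-wx(1-x)}dx\leq\frac2s\int_0^{1/2}\brac{(1-2x)e^{-wx(1-x)}+2xe^{-wx/2}}dx\leq\frac{2}{sw}\brac{1+\frac8w}.
\]
Let $T$ be the $\mu_s$-measure of the set of tours. Then $\E T=1/s$. Pairs that are not close have $w\geq(1-\la^{-2})s$, and so $\E T^2\leq(2+O(\la^{-2}))/s^2$. Therefore
\[
\Pr(T>0)\geq\frac{(\E T)^2}{\E T^2}\geq\frac12-O(\la^{-2}).
\]
The event $T>0$ implies compatibility, which has conditional probability $1/2$. This proves Proposition \ref{prop}, and with it Theorem \ref{th1}. \qed

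\section{Proof of Theorem \ref{th2}}\label{sec3}
If a family is not spread, then we can learn many edges of an unknown member with few wrong guesses. If it is spread, then it probably contains a tour. We would like to iterate this. The difficulty is that quasi-polynomially many families arise, and the error in Proposition \ref{prop} is far too large for a union bound.

We therefore apply the proposition only to $O(\log n)$ sets of rows $R$, fixed in advance. We show that a spread family at any stage gives a spread subfamily of one of the $\cF^R$, unless $\s$ contains a small set of edges that explains the failure. We contract such a set and try again. The probability of many failures decays geometrically, and this pays for the union bound.

\subsection{A guessing game}
A searcher knows $\s$ and a family $\cG$, and an adversary chooses $M\in\cG$. In each turn the searcher names a new row $x$, guesses $M(x)$, and is told the true value. The game ends when the revealed edges contain a whole cycle of $M$. The \emph{rank} $\rk(\cG,\s)$ is the least $k\geq0$ such that some strategy always makes at most $k$ wrong guesses. It cannot increase when we pass to a subfamily.

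\begin{lemma}\label{game}
Let $\cG$ be a family of matchings on $d$ rows.
\begin{enumerate}[(a)]
\item If $Y\subsetneq\s$ then $\rk(\cG,\s)\leq|Y|+\rk(\cG/Y,\s\setminus Y)$.
\item If $\cG$ is not $(\eta,K)$-spread, then there is a strategy, not depending on $\s$, that asks about $\lceil\eta d/2\rceil$ rows and makes at most $4K/\eta$ wrong guesses.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Ask about the rows of $Y$. If $M$ does not survive $Y$ then the game is over. Otherwise $M/Y\in\cG/Y$, and for every other row $x$ the values $M(x)$ and $(M/Y)(x)$ determine each other through a known bijection. So we can follow a strategy for $\cG/Y$. A revealed cycle of $M/Y$ gives a revealed cycle of $M$.

(b) By the minimax theorem there is a probability measure $\nu$ on the partial matchings $F$ with at least $\eta d$ edges such that $\nu(F\subseteq M)>e^{-K}$ for every $M\in\cG$. Call $F$ \emph{alive} if it contradicts no answer so far. The alive sets always have weight more than $e^{-K}$. While fewer than $\eta d/2$ rows have been asked about, some new row is covered by at least an $\eta/2$ fraction of the alive weight. Ask about this row, and guess the column that has most weight there. A wrong guess removes at least half of the weight covering the row, and so at least an $\eta/4$ fraction of the alive weight.
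\end{proof}

A \emph{valued} family is one in which each member has a real value. We write $\cF_{<t}$ and $\cF_{\leq t}$ for the members of value less than $t$ and at most $t$. A member of $\cF/Z$ is given the least value of a surviving member of $\cF$ that contracts to it. Thus $(\cF/Z)_{<t}=\cF_{<t}/Z$.

\begin{theorem}\label{rank}
Let $\cF$ be a valued family of one sign, and let $t^*=t^*(\s)$ be the least value of a tour in $\cF$, or $\infty$ if there is none. Then
\[
\Pr\brac{\s\text{ is compatible and }\rk(\cF_{<t^*},\s)>2\la^{132}}=O(1/\la).
\]
\end{theorem}

\subsection{The algorithms}
We deduce Theorem \ref{th2} from Theorem \ref{rank}. In part (a) we give every cycle cover cost zero and put $Q=0$. In part (b) every permutation is a cycle cover. Let $\cG_t$ be the set of cycle covers of the input that have an odd number of cycles and cost at most $t$. Call a partial matching $F$ \emph{dead} if no member of $\cG_t$ contains it, or if it contains a cycle on fewer than $n$ vertices.

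To test this, find a cheapest cover $M\supseteq F$. If it has the wrong sign, form the digraph on the rows not covered by $F$ with an edge $(x,x')$, $x\neq x'$, whenever $x$ may be matched to $M(x')$. Weight its edges by the usual reduced costs, which are non-negative integers of size $n^{O(1)}Q$. A cheapest cover of the right sign is obtained by switching $M$ along a cheapest even cycle of this digraph. For (a) we only need to know whether there is an even directed cycle. This can be decided in polynomial time, by Robertson, Seymour and Thomas \cite{RST} and McCuaig \cite{Mc}. For (b) we replace each edge of weight $c$ by a path of length $2nc+1$. Bj\"orklund, Husfeldt and Kaski \cite{BHK} give a randomised polynomial time algorithm for the length of a shortest even directed cycle. By repetition we make the error probability of the $i$th call at most $2^{-n-1}i^{-2}$.

Define the procedure $\textsc{Refute}_t(F,k)$ as follows.
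\begin{enumerate}[1.]
\item If $F$ is dead, accept. Otherwise, if $k<0$, reject.
\item Look for an uncovered row $x$ such that $\textsc{Refute}_t(F+(x,y),k-1)$ accepts for all but at most one uncovered column $y$. If there is no such row, reject.
\item If it accepts for all $y$, accept. Otherwise return $\textsc{Refute}_t(F+(x,y),k)$ for the exceptional $y$.
\end{enumerate}
This makes $n^{O(k+1)}$ tests. If it accepts, then no tour in $\cG_t$ contains $F$.

Conversely, suppose that no tour in $\cG_t$ contains $F$, and that the searcher, given $F$, can finish the game on $\cG_t$ with at most $k$ wrong guesses. We claim that the procedure accepts, and we use induction on the number of uncovered rows. If $F$ is not dead, let $x$ be the first row that the searcher names. For each $y$ other than his guess, $F+(x,y)$ is dead or needs at most $k-1$ wrong guesses. So Step 2 finds a row. Whichever row it finds, Step 3 accepts by induction, because an extra revealed edge cannot harm the searcher.

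The algorithm chooses a uniformly random order of the columns, and does the following for $k=0,1,2,\ldots$. It finds the least integer $t\in[0,nQ]$ for which $\textsc{Refute}_t(\emptyset,k)$ rejects. If there is none, it reports that there is no tour. Otherwise it builds $F$ row by row, each time using the first column for which $\textsc{Refute}_t(F,k)$ still rejects. If this produces a tour, it outputs the tour, and if not it moves on to the next $k$. An output tour costs at most $t$, so it is optimal.

Let the value of a cover be its position when the covers are ordered by cost, with ties broken lexicographically. In terms of the unshuffled columns this order is independent of $\s$. Let $\cF$ be the set of covers of the sign compatible with $\s$, and suppose that $k\geq\rk(\cF_{<t^*},\s)$. Then every cost below the optimum is refuted, and so is every choice of column that precedes the choice made by the first tour. So the algorithm stops at this $k$. Applying Theorem \ref{rank} to each of the two signs gives Theorem \ref{th2}.

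\subsection{Nodes}
It remains to prove Theorem \ref{rank}. We use the parameters
\begin{gather*}
\eta_0=\la^{-7},\quad K_0=\la^{12},\quad\eta_1=\la^{-16},\quad K_1=\la^{15},\quad L=\la^{10},\quad u=\la^{13},\\
k_1=4K_1/\eta_1=4\la^{31},\quad h=\la^{18},\quad p=\la^{-41},\quad\rho=\la^{92},\quad d_0=\la^{132}.
\end{gather*}
The rank is at most $n$, so we may assume that $n>d_0$.

A \emph{node} is a triple $v=(F,Z,\cG)$. Here $F$ and $Z$ are vertex disjoint partial matchings, and $\cG$ is a valued family of matchings on the vertices that they leave uncovered. Let $W$ be the set of uncovered rows and let $d=|W|$. The root is $(\emptyset,\emptyset,\cF)$, and a node is \emph{terminal} if $d\leq d_0$.

For a non-terminal node, let $t(v)$ be the least $t$ for which $\cG_{\leq t}$ is $(\eta_1,K_1)$-spread, or $\infty$ if there is none. Then $\cG_{<t(v)}$ is not $(\eta_1,K_1)$-spread, and we fix a strategy for it as in Lemma \ref{game}(b). The set $F'$ of edges that the strategy reveals is determined by its wrong guesses, so there are at most $m_1=n^{3k_1}$ possibilities for it. We allow two kinds of move from $v$.
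\begin{itemize}
\item A \emph{guessing move} leads to $v\setminus F'=(F\cup F',Z,\set{N\setminus F':F'\subseteq N\in\cG})$, for one of these sets $F'$. Values are inherited.
\item A \emph{contracting move} leads to $v/Y=(F,Z\cup Y,\cG/Y)$, where $Y$ is any partial matching of at most $2uL$ edges on the uncovered vertices.
\end{itemize}
We consider the nodes obtained from the root by at most $h$ guessing moves and at most $\rho$ contracting moves, and we regard the sequence of moves as part of the node. These nodes do not depend on $\s$. There are at most $\exp(6\la^{116})$ of them, and they all have $|Z|\leq2\la^{115}$. A guessing move multiplies $d$ by at most $1-\eta_1/2$, so a non-terminal node has used fewer than $h$ of them.

We say that $\s$ \emph{reaches} $v$ if $F\cup\s$ has no cycle and $Z\subseteq\s/F$, and then we put $\s_v=(\s/F)\setminus Z$. Thus $\s$ reaches $v/Y$ exactly when it reaches $v$ and $Y\subseteq\s_v$, and then $\s_{v/Y}=\s_v\setminus Y$. It reaches $v\setminus F'$ exactly when it reaches $v$ and $F'\cup\s_v$ has no cycle, and then $\s_{v\setminus F'}=\s_v/F'$.

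By undoing the moves we can \emph{lift} each $N\in\cG$ to a member of $\cF$ of the same value. For a row $x$, let $x^+$ be the first row not covered by $F$ in the sequence $x,\ \s^{-1}F(x),\ (\s^{-1}F)^2(x),\ldots$.

\begin{lemma}\label{lift}
Suppose that $\s$ reaches $v$, and let $M$ be a lift of $N\in\cG$.
\begin{enumerate}[(a)]
\item Every cycle of $M$ meets $W$, and $\s_v^{-1}N$ is the first return map of $\s^{-1}M$ to $W$.
\item If $x^+\in W$, then $x^+$ is the first row of $W$ in the sequence $x,\ \s^{-1}M(x),\ldots$.
\end{enumerate}
\end{lemma}
\begin{proof}
Use induction on the number of moves. Part (a) follows from (F1) and (F2). A contracting move shrinks $W$ and does not change $x^+$, so it preserves (b).

Now consider a guessing move from $v$. The new $x^+$ is found by starting from the old $x^+$ and applying $(\s/F)^{-1}F'$ until we leave the rows of $F'$. If the old $x^+$ is a row of $Z$, then it does not change and there is nothing to prove. Otherwise it is the first row of the old $W$ on the orbit of $x$. By (a) for $v$, each application of $(\s/F)^{-1}F'=\s_v^{-1}F'$ takes us to the next row of the old $W$ on this orbit. So we stop at the first row of the new $W$.
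\end{proof}

For each power of two $s\leq n$, fix a set $R_s$ of $s$ rows. For a non-terminal node $v$, let $s(v)$ be the power of two in $[\la^{-8}d,2\la^{-8}d)$. Note that $\eta_0s(v)\geq\la^{117}$. Let $\cE$ be the event that $\s$ is compatible and that the following two statements hold.
\begin{enumerate}[(E1)]
\item For all $s$ and $t$, if $(\cF_{\leq t})^{R_s}$ is $(\eta_0,K_0)$-spread then $t^*\leq t$.
\item For every non-terminal node $v$ that $\s$ reaches, $|\set{x^+:x\in R_{s(v)}}|\geq(1-\eta_0/8)s(v)$.
\end{enumerate}

\begin{lemma}\label{good}
$\Pr(\s\text{ is compatible and $\cE$ fails})=O(1/\la)$.
\end{lemma}
\begin{proof}
For (E1), fix $s$ and condition on $\s_{-R_s}$. This determines the least $t$ for which $(\cF_{\leq t})^{R_s}$ is $(\eta_0,K_0)$-spread, if there is one. Apply Proposition \ref{prop} to that family, and sum over the $O(\la)$ values of $s$.

For (E2), fix $v$, write $s=s(v)$, and let $U$ be the set of rows not covered by $F$. Extend $F$ to a matching $M$ and consider the first return map of $\s^{-1}M$ to $R_s\cup U$. A row $x\in R_s\cap U$ has $x^+=x$. If $x\in R_s\setminus U$ is sent outside $R_s$, then it is sent to $x^+$. All of these values $x^+$ are distinct. So if (E2) fails at $v$, then more than $\eta_0s/8$ rows of $R_s$ are sent into $R_s$. By Lemma \ref{basic}(c) this has probability at most $(16e/\la)^{\eta_0s/8}\leq2^{-\la^{117}/8}$. Now sum over the nodes.
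\end{proof}

\subsection{Conditioning on the absence of short cycles}
Suppose that we are given at most $j$ matchings $N_i$ on $d$ rows. Each has real weights of at least $1$ on its edges, and a threshold of at most $L+1$. Let $\tau$ be a uniform matching, conditioned on the event that no $N_i$ has a cycle, with respect to $\tau$, whose weight is less than its threshold. We assume that this event is not empty, and we call the law of $\tau$ \emph{$j$-tame}. Write $(d)_r=d(d-1)\cdots(d-r+1)$.

\begin{lemma}\label{tame}
Let $\tau$ be $j$-tame on $d$ rows.
\begin{enumerate}[(a)]
\item Conditional on $Y\subseteq\tau$, the matching $\tau\setminus Y$ is $j$-tame.
\item If $d>d_0$, $j\leq\rho+1$ and $|Y|\leq2uL$, then $\Pr(Y\subseteq\tau)\leq2/(d)_{|Y|}$.
\item If $d>d_0$ and $j\leq\rho$, then a given matching $N$ has no cycle on at most $L$ rows with probability at least $p$.
\end{enumerate}
\end{lemma}
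\begin{proof}
(a) Replace $N_i$ by $N_i/Y$, and give each edge the total weight of the path that it stands for.

(b) Suppose that $\tau$ is allowed and contains the edge $e=(x,y)$. Exchange $\tau(x)$ and $\tau(x')$ for another row $x'$. For each $i$ this either merges two cycles of $N_i$, which does no harm, or splits one. A split gives a cycle that is too light for at most $2L$ choices of $x'$. So at least $d-1-2jL$ choices give an allowed matching that avoids $e$, and each such matching determines $\tau$. Hence $\Pr(e\in\tau)\leq1/(d-2jL)$. By (a),
\[
\Pr(Y\subseteq\tau)\leq\prod_{i<|Y|}\frac{1}{d-i-2jL}\leq\frac{2}{(d)_{|Y|}},
\]
since $jL|Y|=O(\la^{125})$.

(c) Give the edge of $N$ at the $i$th row the weight $1+2^{-i}$. Different sets of rows then have different weights, and a set has at most $L$ rows if and only if its weight is less than $L+1$. Go through these sets $S$ in order of weight. Given that no lighter set is the row set of a cycle, the law of $\tau$ is $(j+1)$-tame. So by (b), $S$ is the row set of a cycle with conditional probability at most $2(|S|-1)!/(d)_{|S|}\leq1/2$. These bounds sum to $\sum_{\ell\leq L}2/\ell\leq2\log(eL)$. Since $1-z\geq e^{-2z}$ for $0\leq z\leq1/2$, the probability that none of the cycles occurs is at least $(eL)^{-4}\geq p$.
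\end{proof}

\subsection{Transferring a spread measure}\label{transfer}
Let $v$ be a non-terminal node with $t(v)<\infty$, and fix a measure $\mu$ showing that $\cG_{\leq t(v)}$ is $(\eta_1,K_1)$-spread. Suppose that $\s$ reaches $v$ and that the inequality in (E2) holds at $v$. Write $s=s(v)$ and put
\[
R'=\set{x^+:x\in R_s}\cap W.
\]
This set is determined by $\s^{-1}$ on the columns of $F$. Since $|Z|\leq\eta_0s/8$, we have $|R'|\geq(1-\eta_0/4)s$. In this section, cycles, paths and coincidences of members of $\cG$ refer to $\s_v$ and $R'$.

A \emph{long run} of $N$ is a sequence of $L$ distinct rows outside $R'$ that are consecutive under $\s_v^{-1}N$. Call $N$ \emph{good} if it has no long run and no cycle on at most $L$ rows. If $N$ is good then all of its cycles meet $R'$, and $|P_N(x)|\leq L$ for all $x\in R'$. Let $X'(N,N')$ count the coincidences $x$ with $|P_N(x)|,|P_{N'}(x)|\leq L$. Define
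\[
\Phi=n\sum_N\mu(N)\,\#\set{\text{long runs of }N}+e^{3K_0}\sum_{N,N'}\mu(N)\mu(N')\binom{X'(N,N')}{u}.
\]
We say that $\s$ \emph{passes} at $v$ if $\Phi<1$ and $\mu(N\text{ has no cycle on at most $L$ rows})\geq2/n$.

\begin{lemma}\label{pass}
If $\cE$ occurs and $\s$ passes at $v$, then $t^*\leq t(v)$.
\end{lemma}
\begin{proof}
Since $\Phi<1$, the good matchings have measure at least $1/n$, and the pairs of good matchings with at least $u$ coincidences have measure less than $e^{-3K_0}$. Let $\mu'$ be $\mu$ conditioned on being good. We claim that
\begin{equation}\label{local}
\mu'(E'\subseteq N^{R'})\leq e^{-K_0}\qquad\text{whenever }|E'|\geq\eta_0s/2.
\end{equation}
If not, then the set $\cH$ of good $N$ with $E'\subseteq N^{R'}$ has $\mu$-measure $b>e^{-K_0}/n$. As $e^{-3K_0}\leq b^2/2$, there is an $N'\in\cH$ with $\mu(N\in\cH:X(N,N')<u)\geq b/2$. Each such $N$ agrees with $N'$ on all but fewer than $u$ of the rows of $E'$. So some set of at least $\eta_0s/2-u\geq\eta_1d$ edges lies in $N$ with $\mu$-probability at least $b/(2n^u)>e^{-K_1}$. This contradiction proves \eqref{local}.

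Choose $R''\subseteq R_s$ so that $x\mapsto x^+$ is a bijection from $R''$ to $R'$. Let $M$ be a lift of a good $N$, and cut the cycles of $\s^{-1}M$ into segments, each ending at its only row of $W$. By Lemma \ref{lift}, each $x\in R''$ lies in the segment that ends at $x^+$. So every cycle of $M$ meets $R''$, and therefore $M^{R_s}\in(\cF_{\leq t(v)})^{R_s}$. Moreover, $x\mapsto x^+$ carries the first return map of $\s^{-1}M$ to $R''$ onto the first return map of $\s_v^{-1}N$ to $R'$.

Let $E$ be a partial matching of at least $\eta_0s$ edges between $R_s$ and $\s(R_s)$. The condition $E\subseteq M^{R_s}$ prescribes $|E|$ values of the first return map to $R_s$. Since $|R_s\setminus R''|\leq\eta_0s/4$, at least $\eta_0s/2$ of these go from $R''$ to $R''$. They prescribe a set $E'\subseteq N^{R'}$ of that size, which depends only on $E$ and $\s$. By \eqref{local}, the image of $\mu'$ shows that $(\cF_{\leq t(v)})^{R_s}$ is $(\eta_0,K_0)$-spread. Now apply (E1).
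\end{proof}

A long run is certified by $L-1$ edges of $\s_v$. A set of $u$ coincidences counted by $X'$ is certified by the at most $2uL$ edges of $\s_v$ met in following their paths back to $R'$. So we can write
\[
\Phi=\sum_{Y\subseteq\s_v}w(Y),
\]
where the weights $w(Y)\geq0$ depend only on $v$ and $R'$, and vanish for $|Y|>2uL$. Suppose that $R'$ is fixed and that $\s_v$ is $\rho$-tame. Then
\begin{equation}\label{Phi}
\E\,\Phi\leq2n^2\brac{1-\tfrac12\la^{-8}}^{L-1}+2e^{3K_0}2^{-u}n^8\leq\frac p4.
\end{equation}
{\bf Explanation:} by Lemma \ref{tame}(b) we lose at most a factor $2$ by taking $\s_v$ to be uniform. Each step of a run then enters $R'$ with probability at least $|R'|/d\geq\la^{-8}/2$. For the second term we use $2^u\binom Xu\leq3^X$ and Lemma \ref{basic}(a).

\subsection{Finishing the proof of Theorem \ref{rank}}
Let $v$ be a node that has used $h-i$ guessing moves and $\rho-j$ contracting moves. Let $\cB_v$ be the event that $\cE$ occurs, that $\s$ reaches $v$, and that
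\[
\rk(\cG_{<t^*},\s_v)>d_0+ik_1+2uLj.
\]
A \emph{state} for $v$ is a non-empty event $I$ on which $\s$ reaches $v$ and $\s^{-1}$ takes fixed values on the columns of $F$, and conditional on which $\s_v$ is $(\rho-j)$-tame. We prove by induction on $i+j$ that every state satisfies
\begin{equation}\label{ind}
\Pr(\cB_v\mid I)\leq q(i,j),\qquad\text{where }q(i,j)=\brac{\frac{4m_1}{p}}^i\brac{1-\frac p4}^j.
\end{equation}
If $v$ is terminal then $\cB_v$ is empty, and if $j=0$ there is nothing to prove. So assume that $v$ is not terminal and that $i,j\geq1$. The state determines whether the inequality in (E2) holds at $v$. We may assume that it does, since otherwise $\cB_v\cap I$ is empty. The state then determines $R'$.

Suppose that $\cB_v$ occurs. By Lemma \ref{game}(a), $\cB_{v/Y}$ occurs for every $Y\subseteq\s_v$ with $|Y|\leq2uL$. There are three cases.

{\bf Case 1: $t(v)=\infty$, or $\s$ passes at $v$.} Then $\cG_{<t^*}\subseteq\cG_{<t(v)}$, by Lemma \ref{pass}. The searcher can use the strategy fixed at $v$ to reveal one of the sets $F'$ with at most $k_1$ wrong guesses. If $F'\cup\s_v$ has a cycle then the game is over. Otherwise the rest of the game is the game at $v\setminus F'$. So $\cB_{v\setminus F'}$ occurs for some $F'$.

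{\bf Case 2: $\Phi\geq1$.} Then $\sum_Yw(Y)\one(\cB_{v/Y})\geq1$.

{\bf Case 3: $\mu(N\text{ has a cycle on at most $L$ rows})>1-2/n$.} Weight the edges of each $N$ as in the proof of Lemma \ref{tame}(c). For $|Y|\leq L$, let $J_{N,Y}$ be the event that the lightest cycle of $N$ uses exactly the edges $Y$ of $\s_v$. Then $\sum_N\mu(N)\sum_Y\one(J_{N,Y}\cap\cB_{v/Y})>1-2/n$.

Putting the cases together, on $I$ we have
\begin{equation}\label{split}
\one(\cB_v)\leq\sum_{F'}\one(\cB_{v\setminus F'})+\sum_Yw(Y)\one(\cB_{v/Y})+\frac{1}{1-2/n}\sum_N\mu(N)\sum_Y\one(J_{N,Y}\cap\cB_{v/Y}).
\end{equation}
The last two sums are omitted if $t(v)=\infty$. We take expectations conditional on $I$.

For the first sum, partition $I$ according to the values of $\s_v^{-1}$ on the columns of $F'$. Together with $I$, these values determine $\s^{-1}$ on the same columns. By (F2) and Lemma \ref{tame}(a), each part either fails to reach $v\setminus F'$ or is a state for it. So this sum contributes at most $m_1q(i-1,j)$.

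For the second sum, $I\cap\set{Y\subseteq\s_v}$ is empty or is a state for $v/Y$. By \eqref{Phi} the contribution is at most $\frac p4q(i,j-1)$.

The event $J_{N,Y}$ says that $Y\subseteq\s_v$ and that $N$ has no cycle below a certain weight. This adds one matching to the conditioning, and so $I\cap J_{N,Y}$ is also empty or a state for $v/Y$. For fixed $N$ these events are disjoint, and by Lemma \ref{tame}(c) their total probability is at most $1-p$.

Since $n>d_0$, we deduce from \eqref{split} that
\[
\Pr(\cB_v\mid I)\leq m_1q(i-1,j)+\brac{1-\frac p2}q(i,j-1)\leq\brac{\frac p4+\frac{1-p/2}{1-p/4}}q(i,j)\leq q(i,j).
\]
This proves \eqref{ind}.

At the root, the whole probability space is a state. We have $d_0+hk_1+2uL\rho\leq2\la^{132}$, and since $m_1\leq\exp(12\la^{32})$,
\[
q(h,\rho)\leq\exp\brac{13\la^{50}-\tfrac14\la^{51}}.
\]
Together with Lemma \ref{good}, this proves Theorem \ref{rank} and completes the proof of Theorem \ref{th2}. \qed

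\section{Conclusion}
We have made no attempt to optimise the exponents. The main open question is whether Theorem \ref{th2} holds with a polynomial running time. It would also be good to know the least power of $\log n$ that suffices in Theorem \ref{th1}.

The bound on the costs in Theorem \ref{th2}(b) comes from the search for a cheapest even cycle and the search over cost thresholds. Theorem \ref{rank} itself holds for arbitrary real values. Finally, a random digraph in which each vertex has its own prescribed pair of in- and out-degrees is invariant only under shuffles within the degree classes. Extending the results to such restricted shuffles is a natural next step.

\section*{Appendix A: Proof of Corollary \ref{cor}}
For a cycle cover $M$ of $D$, let $H_M$ be the digraph on the rows with an edge $(x,x')$, $x\neq x'$, whenever $(x,M(x'))$ is an edge of $D$. Switching $M$ along a cycle of $H_M$ gives a cover that differs from $M$ exactly on that cycle. The sign changes if and only if the cycle is even.

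If $|Y|<k$, then $H_M-Y$ has a strong component with more than $(1-2\eta)n$ rows, which we call the \emph{giant}. To see this, list the strong components so that edges between them go backwards. A union $S$ of initial components has all of its out-neighbours in $D$ inside $M(S\cup Y)$, so $|S|\notin[\eta n,(1-\eta)n]$. The union of all the components has more than $n-k\geq\eta n$ rows. So one component jumps over the whole interval.

For part (a), let $\cF$ be the set of covers of one sign, and assume that it is not empty. For part (b), let $\cF$ be the set of all covers. Let $j=\lceil\log^{23}n\rceil$. Suppose that $F_0\subseteq M\in\cF$ and $|F_0|\leq j$. Let $Y_0$ be the set of rows of $F_0$, and let $U$ be the set of rows on which all members of $\cF$ containing $F_0$ agree. We claim that
\begin{equation}\label{forced}
|U|\leq2\eta n.
\end{equation}
It suffices to find a giant that avoids $U$. For (b), the giant of $H_M-Y_0$ does so.

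For (a), every cycle of $H_M-Y_0$ that meets $U$ is even. No two such cycles are disjoint, since we could switch along both. If one of them has at most $k/2$ rows, then we delete it too, and the resulting giant avoids $U$.

Otherwise we grow balls, as in \cite{LR}. Let $r=\lfloor k/4\rfloor$ and start with $Y=Y_0$. Suppose that the giant of $H_M-Y$ contains some $x\in U$. Within the giant, the out-ball and the in-ball of radius $r$ around $x$ meet only in $x$, so one of them has at most $(n+1)/2$ rows. In that direction there is a ball $S$ of radius less than $r$ whose next layer has at most $2|S|(\log n)/r$ rows, since otherwise the balls would outgrow $n$. Add this layer to $Y$. The new giant lies inside the old one and avoids $S$. So the successive balls are disjoint, and $|Y|\leq j+2n(\log n)/r<k$ throughout. The process ends with a giant that avoids $U$, which proves \eqref{forced}.

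Now build a random member of $\cF$ as follows. In each of $j$ steps, choose a uniform row. Give it a column chosen uniformly from those for which the choices made so far extend to a member of $\cF$. Finally, take any extension.

Let $F$ be a partial matching with at least $2\eta n+n/\log n$ edges. By \eqref{forced}, at each step we have probability at least $1/\log n$ of choosing a row of $F$ with two or more possible columns. Hence
\[
\Pr(F\subseteq M)\leq\exp\brac{-\frac{j}{2\log n}}\leq\tfrac12e^{-\log^{21}n}.
\]
In case (a), every non-empty sign class is therefore $(2\eta+1/\log n,\log^{21}n)$-spread. By Theorem \ref{th1}, the probability that $\s$ is compatible with a given non-empty class, but that the class contains no tour, is at most $\eta+o(1)$. Summing over the two signs gives (a). In case (b), one of the signs has probability at least $1/2$. We condition on this sign and apply Theorem \ref{th1}. \qed

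\end{document}
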